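\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\NN}{\mathfrak{n}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Eb}{\breve{E}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Rt}{\widetilde{\mathcal{R}}}
\newcommand{\bdr}[1]{B^+_{\mathrm{dR},#1}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Sym}{\mathrm{Sym}}
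\newcommand{\LT}{\mathrm{LT}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dcris}{\mathrm{D}_{\mathrm{cris}}}
\newcommand{\mfont}{\mathrm{M}}

\theoremstyle{plain}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{theoD}{Theorem D}
\theoremstyle{remark}
\newtheorem*{remaA}{Remark}


\title[Weak admissibility with several legs]{The Colmez-Fontaine theorem with several legs \\ and slopes of multivariable $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11F; 11S; 14G}

\keywords{filtered $\phi$-module; weak admissibility; Fargues-Fontaine curve; shtuka; Harder-Narasimhan polygon; Lubin-Tate $(\phi,\Gamma)$-module; $p$-adic period}

\begin{document}

\begin{abstract}
We extend the theorem ``weakly admissible implies admissible'' to shtukas with several legs. A weakly admissible $\phi$-module with $h$ filtrations gives rise to a trivial bundle on the Fargues-Fontaine curve when its $h$ legs are independent. For arbitrary legs, two consecutive slopes of the bundle differ by at most the codimension of the legs, whatever the Hodge-Tate weights are, and this is optimal. We deduce bounds for the slopes of Berger's multivariable Lubin-Tate $(\phi,\Gamma)$-modules at all points, and for the multiplicities of the zeroes of crystalline periods.
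\end{abstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Let $E$ be a finite extension of $\Qp$, with uniformizer $\pi$ and residue field $\FF_q$. Let $\Eb$ be the completion of its maximal unramified extension, let $k$ be the residue field of $\Eb$, and let $K$ be a finite extension of $\Eb$. If $C$ is a complete algebraically closed nontrivially valued field containing $k$, then Fargues and Fontaine attach to $C$ a ring of periods $B$, with a Frobenius map $\phi$, and a complete curve $X$ (see \cite{FF18}).

The theorem of Colmez and Fontaine \cite{CF00} says that a weakly admissible filtered $\phi$-module $D$ is admissible. This means that if we modify the bundle attached to $D$ at one point of $X$, according to the filtration, then we get a trivial bundle. In this article, we determine what becomes of this theorem when $D$ has $h$ filtrations, which are used at $h$ arbitrary distinct points of $X$. In the language of \cite{SW20}, we are dealing with shtukas with $h$ legs.

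The question arises from Berger's article \cite{Ber13}. If $F$ is the unramified extension of $\Qp$ of degree $h$, Berger attaches to a $\phi$-module $D$ with $h$ filtrations a $(\phi,\Gamma_F)$-module $\mfont(D)$ over a Robba ring $\calR(Y)$ in $h$ Lubin-Tate variables. This module is a shtuka as above, with one leg for each variable. When $D$ comes from a crystalline representation, theorem B of ibid.\ shows that $\mfont(D)$ is \'etale at one point, the one given by the Lubin-Tate periods, where the legs are conjugate. The theory of slopes for these modules is left aside there, because Kedlaya's methods do not apply. Multivariable $(\phi,\Gamma)$-modules have since been developed in several directions (see for instance \cite{Ked13}, whose first version also discusses Berger's crystalline setting, and \cite{Ber16}, \cite{BHHMS}, \cite{Kiy26}), but as far as I know, no bound on the slopes at the other points has been given that is independent of the weights.

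In the usual proofs of the Colmez-Fontaine theorem (\cite{Ber08}, \cite{Kis06}, \cite{FF18}), the Harder-Narasimhan filtration descends to $D$ because it is stable under a Galois group or a differential operator. Neither is available when the legs are in arbitrary position, and the naive extension of the theorem is in fact false. Its failure turns out to be controlled by the position of the legs alone.

Here are the precise statements. Let $D$ be a $\phi$-module of dimension $d$ over $\Eb$, with $h$ filtrations on $K \otimes_{\Eb} D$. Let $y=(y_1,\hdots,y_h)$ be legs lying above distinct points of $X$, and let $\calE(D,y)$ be the resulting modification (see \S\ref{curve}). Each leg has a field of definition, which is a closed and algebraically closed subfield of $C$. Let $\dim(y)$ be the smallest number of legs whose fields of definition generate such a subfield over which all the legs are defined, and let $\codim(y) = h - \dim(y)$. We have $0 \leq \codim(y) \leq h-1$, and we say that the legs are independent if $\codim(y)=0$. This is the generic situation (example \ref{gauss}).

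\begin{theoA}
Let $\mu_1 \geq \cdots \geq \mu_d$ be the slopes of $\calE(D,y)$. If $\mu_r - \mu_{r+1} > \codim(y)$, then the step of rank $r$ of the Harder-Narasimhan filtration of $\calE(D,y)$ comes from a sub-$\phi$-module of $D$. In particular:
\begin{enumerate}
\item if $D$ is weakly admissible, then $\mu_r - \mu_{r+1} \leq \codim(y)$ for all $r$;
\item if the legs are independent, then $\calE(D,y)$ is trivial if and only if $D$ is weakly admissible.
\end{enumerate}
\end{theoA}

A single leg is always independent, so that the case $h=1$ is the Colmez-Fontaine theorem for filtered $\phi$-modules. For an arbitrary $D$, let $P_D$ and $P_{\calE(D,y)}$ be the concave Harder-Narasimhan polygons of $D$ and $\calE(D,y)$.

\begin{theoB}
If $0 \leq i \leq d$ is an integer, then
\[ P_D(i) \leq P_{\calE(D,y)}(i) \leq P_D(i) + \codim(y) \cdot \frac{i(d-i)}{2}. \]
For all $d \geq 2$ and $0 \leq c \leq h-1$, there exist $D$ of dimension $d$ and $y$ of codimension $c$ for which the second inequality is an equality for all $i$.
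\end{theoB}

We now return to Berger's modules. A point of $\calR(Y)$ is a tuple $z=(z_0,\hdots,z_{h-1})$ of nonzero elements of $\MM_C$ such that $|z_j| = |z_0|^{p^j}$. It defines $h$ legs, and hence has a codimension, and $\mfont(D)$ has a fiber $\mfont(D)_z$, which is a $\phi$-module over the extended Robba ring of $C$. The Gauss point is of codimension $0$.

\begin{theoC}
Let $D$ be a $\phi$-module over $F$ with $h$ filtrations.
\begin{enumerate}
\item If $\codim(z)=0$, then $\mfont(D)_z$ is \'etale if and only if $D$ is weakly admissible.
\item If $D$ is weakly admissible, then consecutive slopes of $\mfont(D)_z$ differ by at most $\codim(z)$, and all the slopes have absolute value $\leq (d-1)(h-1)/2$. If in addition $h=d=2$, then $\mfont(D)$ is \'etale at every point.
\item For every $h \geq 2$, there is a weakly admissible $D$ and a point $z$ such that $\mfont(D)_z$ is not \'etale.
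\end{enumerate}
\end{theoC}

By using an auxiliary leg, we also get information about ordinary crystalline representations. Take $E=\Qp$ and $C=\Cp^\flat$, and let $\infty \in X$ be the zero of Fontaine's element $t$. The periods of a crystalline representation $V$ are the elements of $K \otimes_{\Eb} B[1/t]$ that are obtained by pairing a vector of $V$ with a linear form on $\dcris(V)$ with values in $K$.

\begin{theoD}
Away from $\infty$, the zeroes of a nonzero period of a crystalline representation of dimension $d$ have multiplicity at most $d(d-1)/2$. In particular, they are simple if $d=2$.
\end{theoD}

This follows from an analogue on $X$ of Cartan's second main theorem \cite{Car33} (see theorem \ref{cartan}). The parallel between weak admissibility and diophantine approximation goes back to Faltings \cite{Fal95}.

The model for the proof of theorem A is the classical argument that bounds the gaps between the slopes of a bundle with a logarithmic connection, by means of the second fundamental form (see \cite{LL24}, and \cite{DK17} for a statement of the same shape about $F$-isocrystals). Since we have no connection on $X$, we differentiate along embeddings of $C$ into a very large field that are close to the identity. Proposition 2.4 of \cite{Ber13} uses small elements of $\Gamma_F$ in a similar way, and the idea that deformations of a section over $X$ are governed by the slopes of a tangent bundle comes from the Jacobian criterion of Fargues and Scholze (\S IV.4 of \cite{FS21}). We attach to a destabilizing subbundle a tangent bundle $\calT$. Unless the subbundle comes from $D$, the degree of the positive part of $\calT$ is bounded from above in terms of the gap, and from below in terms of $\dim(y)$.

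\begin{remaA}
It is essential that the filtrations be defined over $K$: with transcendental filtrations, weakly admissible does not imply admissible even if $h=1$ (see \cite{Har13}). We do not consider monodromy operators in this article.
\end{remaA}

The article is organized as follows. In \S\ref{curve}, we recall what we need about $X$ and define $\calE(D,y)$. In \S\ref{conj}, we study the conjugates of a period and prove a rigidity criterion. Theorem A is proved in \S\ref{tangent} and theorem B in \S\ref{polygons}. In \S\ref{berger}, we compute the fibers of $\mfont(D)$ and prove theorem C, and in \S\ref{zeroes} we prove theorem D.

\section{Filtered $\phi$-modules and vector bundles}\label{curve}

Throughout, $C$ and $\Omega$ denote complete algebraically closed nontrivially valued fields containing $k$, and embeddings are $k$-linear isometries. A \emph{subfield} of $C$ always means a closed and algebraically closed subfield containing $k$ (possibly $k$ itself), and ``generated'' is understood in this sense.

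If $I$ is a compact subinterval of $]0;1[$, let $B_{C,I}$ be the completion of $W_{\OO_E}(\OO_C)[1/\pi,1/[\varpi]]$, where $0<|\varpi|<1$, for the Gauss norms of radii $\rho \in I$. We raise each Gauss norm to the power for which it extends the absolute value of $\Eb$, and let $\|\cdot\|$ be their supremum over $I$. Let $B=B_C=\varprojlim_I B_{C,I}$, and set $B_k=\Eb$. We use the following results of \cite{FF18} (chapters 1, 2, 4, 6 and 8; see in particular theorems 2.5.1, 6.2.1, 6.4.1 and 8.2.10).

\begin{itemize}
\item[(F1)] The ring $B_{C,I}$ is a principal ideal domain. Let $|Y_C|$ be the union over $I$ of the sets of maximal ideals. The completed local ring $\bdr{y}$ at $y \in |Y_C|$ is a discrete valuation ring with algebraically closed residue field, and hence contains an algebraic closure of $\Eb$. An embedding $C \to \Omega$ induces $\Eb$-linear isometries $B_{C,I} \to B_{\Omega,I}$, under which a maximal ideal generates a maximal ideal.

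\item[(F2)] Let $E_a$ be the unramified extension of $E$ of degree $a$. We have $B^{\phi^a=1}=E_a$, and $B^{\phi^a=\pi^b}=0$ if $b<0$. The map $z \mapsto L_a(z) = \sum_{n \in \ZZ} \pi^{-n} [z^{q^{an}}]$ is a bijection from $\MM_C$ to $B^{\phi^a=\pi}$. If $b \geq 1$, a nonzero element of $B^{\phi^a=\pi^b}$ is a product of $b$ elements of $B^{\phi^a=\pi}$, which are unique up to their order and up to $E_a^\times$.

\item[(F3)] The closed points of $X=X_C$ are the orbits of $\phi$ in $|Y_C|$. Each one has degree $1$, and is the divisor of some $t \in B^{\phi=\pi} = H^0(X,\OO(1))$, which is unique up to $E^\times$. If $u \in H^0(X,\OO(n))$ is nonzero, then $H^0(X,\OO(n)) \to \OO(n)/u\OO$ is onto, with kernel $E \cdot u$.

\item[(F4)] Every vector bundle on $X$ is a direct sum of stable bundles $\OO(\mu)$ with $\mu \in \mathbf{Q}$. If $\mu=b/a$ in lowest terms, then $\OO(\mu)$ is the direct image of the line bundle $\OO(b)$ on the curve attached to $E_a$, which is a finite \'etale cover of $X$ with the same ring $B$. The bundle $\OO(\mu) \otimes \OO(\mu')$ is a sum of copies of $\OO(\mu+\mu')$.
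\end{itemize}

Slopes are always repeated according to their multiplicities. They do not change if we extend $C$. If $\calF$ is a bundle, let $\calF^+$ be the sum of its summands of slope $>0$. A map $\calF_1 \to \calF_2$ sends $\calF_1^+$ to $\calF_2^+$. Every nonzero coherent quotient of $\calF^+$ has degree $>0$, so that a proper subsheaf of $\calF^+$ has degree $\leq \deg \calF^+ - 1$. If $\calF^+=0$, then $H^0(X,\calF)$ is finite dimensional over $E$, and does not change if we extend $C$.

A $\phi$-module is a finite dimensional $\Eb$-vector space $M$ with a bijective semilinear map $\phi$. It gives rise to a bundle $\calE(M)$ of degree $-t_N(M)$, where $t_N(M) = \val_\pi(\det \phi)$, such that $H^0(X,\calE(M)) = (B \otimes_{\Eb} M)^{\phi=1}$. The completed stalk of $\calE(M)$ at the image of $y \in |Y_C|$ is $\bdr{y} \otimes_{\Eb} M$. For example, $\OO(n) = \calE(\Eb,\pi^{-n}\phi)$.

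A \emph{leg} is a point $y \in |Y_C|$ along with an $\Eb$-linear embedding $K \to \bdr{y}$. If the radius of $y$ is in $I$, this amounts to a maximal ideal $\NN_y$ of $K \otimes_{\Eb} B_{C,I}$, with completed local ring $\bdr{y}$. We can write $K=\breve{E}'$ with $E'$ finite over $E$, and $K \otimes_{\Eb} B_{C,I}$ is then one of the rings of (F1) for $E'$. It is therefore a principal ideal domain, so that
\begin{equation}\label{inj}
\text{the map $K \otimes_{\Eb} B \to \bdr{y}$ is injective.}
\end{equation}

In the sequel, $y=(y_1,\hdots,y_h)$ denotes $h \geq 1$ legs whose images $x_1,\hdots,x_h$ in $X$ are distinct, and $t_j \in B^{\phi=\pi}$ has divisor $x_j$. Let $D$ be a $\phi$-module, with $h$ decreasing, exhaustive and separated filtrations $\Fil_j^\bullet$ on $K \otimes_{\Eb} D$.

\begin{defi}\label{defe}
Let $\calE(D,y)$ be the bundle that is equal to $\calE(D)$ away from the $x_j$, and whose completed stalk at $x_j$ is the lattice $\Lambda_j = \sum_{i \in \ZZ} t_j^{-i} \bdr{y_j} \otimes_K \Fil_j^i$.
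\end{defi}

Let $t_H(D) = \sum_{i,j} i \cdot \dim_K \Fil_j^i / \Fil_j^{i+1}$ and $\deg D = t_H(D) - t_N(D)$. Sub-$\phi$-modules and quotients are given the induced filtrations. We then have the usual notions of semistability and of Harder-Narasimhan filtration, and $D$ is said to be weakly admissible if it is semistable of degree $0$. By choosing bases that are adapted to the filtrations, we see that $D \mapsto \calE(D,y)$ is exact, preserves degrees, and commutes with tensor operations.

We say that a subbundle of $\calE(D,y)$ is \emph{constant} if it is of the form $\calE(D',y)$, where $D'$ is a sub-$\phi$-module of $D$. A subbundle is determined by the $\phi$-stable subspace of $\Frac(B) \otimes_{\Eb} D$ that is spanned by its generic fiber, and it is constant if and only if this subspace is defined over $\Eb$. By using Pl\"ucker coordinates, we find that a subbundle of rank $r$ is constant if and only if its determinant is a constant subbundle of $\calE(\wedge^r D,y)$.

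\section{Conjugates of periods}\label{conj}

We now study the action of embeddings of $C$ on the sections of $\calE(M)$, where $M$ is a $\phi$-module. Let $\cont$ denote the cardinality of $E$.

\begin{lemm}\label{param}
If $f \in H^0(X_C,\calE(M))$, then there is a finite tuple $z$ of nonzero elements of $\MM_C$ with the following properties.
\begin{enumerate}
\item If $C'$ is a subfield of $C$, then $f \in B_{C'} \otimes M$ if and only if $C'$ contains $z$.
\item As $\sigma$ runs through the embeddings $C \to \Omega$ for which $\sigma(f)$ has a given value, $\sigma(z)$ takes at most $\cont$ values.
\end{enumerate}
\end{lemm}

\begin{proof}
By the Dieudonn\'e-Manin theorem, there is an $a \geq 1$ and a basis of $M$ in which the coordinates of $f$ belong to spaces $B^{\phi^a=\pi^b}$. By (F2), each coordinate either belongs to $E_a$, or is nonzero with $b \geq 1$. In the second case it does not belong to $\Eb$, and it is a product of elements $L_a(z_i)$. Let $z$ consist of all these $z_i$. Both assertions follow from the existence and the uniqueness of factorizations in (F2), applied to $C'$, $C$ and $\Omega$.
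\end{proof}

The subfield generated by $z$ is called the \emph{field of definition} of $f$. That of $t_j=L_1(z_j)$ is generated by $z_j$. If a subfield $C'$ contains it, then the leg $y_j$ comes from a leg over $C'$, by (F1) and (F3).

\begin{defi}\label{defdim}
If $J \subset \{1,\hdots,h\}$, let $C_J$ be the subfield generated by the fields of definition of the $t_j$ with $j \in J$, so that $C_\emptyset=k$. Let $\dim(y)$ be the smallest cardinality of a set $J$ such that $C_J=C_{\{1,\hdots,h\}}$, and let $\codim(y)=h-\dim(y)$.
\end{defi}

\begin{exem}\label{gauss}
If a subfield is generated by $n$ elements, then by Abhyankar's inequality, the rational rank of its value group plus the transcendence degree over $k$ of its residue field is at most $n$. This gives a lower bound for $\dim(y)$. In particular, the legs are independent if the absolute value of $C$ induces a Gauss norm on the polynomial ring $k[z_1,\hdots,z_h]$. They are also independent if $(z_1,\hdots,z_h)$ is the Gauss point of a polydisk, however small, over some subfield, since no $z_j$ then lies in the subfield generated by the other ones. Every $y$ can therefore be made independent by an arbitrarily small perturbation, in a larger field.
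\end{exem}

Topological transcendence is badly behaved in characteristic $p$ (see \cite{KT18}), which is why we move only one generator in the next lemma. Let $\Omega$ be an extension of $C$, let $A$ be a finite subset of $C$ and take $\eta>0$. We say that an embedding $\sigma : C \to \Omega$ is $(A,\eta)$-small if $|\sigma(a)-a| \leq \eta$ for all $a \in A$.

\begin{lemm}\label{move}
Let $C_0 \neq C$ be a subfield, and assume that $C$ is generated by $C_0$ and the field of definition of $f \in H^0(X_C,\calE(M))$. If $\Omega$ has cardinality $>\cont$, then for all $A$ and $\eta$, there are more than $\cont$ embeddings $\sigma : C \to \Omega$ that are $C_0$-linear and $(A,\eta)$-small, and for which the $\sigma(f)$ are pairwise distinct.
\end{lemm}

\begin{proof}
Adjoin to $C_0$ the elements given by lemma \ref{param}, one at a time, and let $z$ be the last one that enlarges the subfield. The field $C$ is then generated by $z$ and a subfield $C_1 \supset C_0$ that does not contain $z$. Let $L$ be the closure of the field of rational functions $C_1(z)$. If $z' \in \Omega$ and $|z'-z| < \dist(z,C_1)$, then $|z'-a|=|z-a|$ for all $a \in C_1$. Since $C_1$ is algebraically closed, $z \mapsto z'$ defines a $C_1$-linear isometry $\sigma_{z'} : L \to \Omega$. As $z' \to z$, we have $\sigma_{z'}(a) \to a$ for all $a \in C_1(z)$, and hence for all $a \in L$.

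The separable closure of $L$ is dense in $C$, so that we may assume that $A \subset L[\alpha]$ for some $\alpha$ that is algebraic over $L$. Let $P$ be the minimal polynomial of $\alpha$. We have $\sigma_{z'}(P)(\alpha) \to 0$, and therefore $\sigma_{z'}(P)$ has a root $\alpha'$ that tends to $\alpha$. Extend $\sigma_{z'}$ by sending $\alpha$ to $\alpha'$, and then to the algebraic closure of $L$. This extension is an isometry since $L$ is complete, and it extends to $C$ by continuity. It is $(A,\eta)$-small for all $z'$ in some disk around $z$. This disk has more than $\cont$ elements, and the fibers of $z' \mapsto \sigma_{z'}(f)$ have at most $\cont$ elements by lemma \ref{param}.
\end{proof}

We say that a property holds \emph{for $\sigma$ close to $1$} if there exist $A$ and $\eta$ such that it holds for all extensions $\Omega$ of $C$ and all $(A,\eta)$-small $\sigma : C \to \Omega$. The notations $\sigma \to 1$, $\mathrm{O}(\cdot)$ and $\mathrm{o}(\cdot)$ refer to this notion, and so they are uniform in $\Omega$.

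Fix an interval $I$ that contains a fundamental domain for $\phi$, as well as the radii of the legs under consideration. We extend $\|\cdot\|$ to $K \otimes B_{\Omega,I}$ and $B_{\Omega,I} \otimes M$ by choosing bases of $K$ and $M$, on which embeddings act trivially. The space $H^0(X_\Omega,\calE(M))$ is then a Banach space over $E$, since by using $\phi$, all the other Gauss norms are bounded on it by multiples of $\|\cdot\|$.

If $b \in K \otimes B_{C,I}$, then $\|\sigma(b)-b\| \to 0$ as $\sigma \to 1$. Indeed, $\sigma$ is an isometry and the $K$-linear combinations of Teichm\"uller lifts are dense, so that it is enough to check this when $b=[a]$ with $a \neq 0$. If $|\sigma(a)-a| = \varepsilon |a|$ with $\varepsilon \leq 1$, then $[\sigma(a)]-[a] = \sum_{n \geq 0} \pi^n [c_n]$ with $|c_n| \leq \varepsilon^{1/q^n} |a|$, which implies the claim.

Let $\calG$ be a finite direct sum of skyscraper sheaves $(K \otimes B_{C,I})/\NN_{y_j}^m$, supported at the points $x_j$. We also denote by $\calG$ its base change to $\Omega$, and we endow it with the quotient norm. Let $\ell : \calE(M) \to \calG$ be a map of sheaves on $X_C$, and let $\calF$ be its kernel.

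\begin{lemm}\label{estim}
Assume that $\calF^+=0$, and let $N=H^0(X_C,\calF)$. There is a constant $\kappa$ such that $\dist(v,N) \leq \kappa \cdot \|\ell(v)\|$ for all extensions $\Omega$ of $C$ and all $v \in H^0(X_\Omega,\calE(M))$.
\end{lemm}

\begin{proof}
We first fix $\Omega$, and write $H^0(\cdot)$ for $H^0(X_\Omega,\cdot)$. The map $\ell : H^0(\calE(M)) \to \calG$ is continuous, with kernel $N$. By the open mapping theorem, it is enough to show that its image is closed. Recall that finitely generated modules over the noetherian Banach algebra $B_{\Omega,I}$ have a canonical topology, for which submodules are closed and linear maps are continuous and strict (\S 3.7.3 of \cite{BGR}).

Let $u \in H^0(\OO(n))$ be a large power of the product of the $t_j$. Multiplication by $u$ embeds $\calE(M)/\calF$ in $\calF(n)/u\calF$, and the image of $H^0(\calE(M))$ is the intersection of this submodule with the image of $H^0(\calF(n))$. We therefore need to show that the latter is closed. By (F4), and after replacing $E$ by some $E_a$, we are reduced to the case where $\calF=\OO(m)$ with $-n \leq m \leq 0$. Write $u=u_1u_2$ with $u_1$ of degree $n+m$. By (F3), the composite map
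\[ H^0(\OO(n+m)) \to \OO(n+m)/u\OO(m) \to \OO(n+m)/u_1\OO \]
is onto with kernel $E \cdot u_1$, and is hence bounded from below on a closed complement of $E \cdot u_1$. The same is then true of the first map. Its image is therefore the sum of a closed subspace and of a space of dimension $\leq 1$, and is closed.

If no constant worked for all $\Omega$, then we could find $\Omega_n$ and $v_n$ with $\dist(v_n,N) > n \|\ell(v_n)\|$ for all $n$. We can embed all the $\Omega_n$ over $C$ in a single $\Omega$. This does not change the left hand sides, and does not increase the right hand sides, which contradicts the above.
\end{proof}

The following rigidity criterion replaces Galois descent.

\begin{prop}\label{rigid}
Assume that $C$ is generated by a subfield $C_0$ and the field of definition of $f \in H^0(X_C,\calE(M))$, and that $\|\ell(\sigma(f)-f)\| = \mathrm{o}(\|\sigma(f)-f\|)$ as $\sigma \to 1$ among $C_0$-linear embeddings. If $\calF^+=0$, then $C=C_0$.
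\end{prop}

\begin{proof}
The space $N=H^0(X_C,\calF)$ is finite dimensional. By lemma \ref{estim}, there exist $A$ and $\eta$ such that every $C_0$-linear and $(A,\eta)$-small embedding $\sigma$, into any extension of $C$, satisfies
\begin{equation}\label{half}
\dist(\sigma(f)-f,N) \leq \tfrac{1}{2} \|\sigma(f)-f\| \quad\text{and}\quad \|\sigma(v)-v\| \leq \tfrac{1}{2} \|v\| \text{ for all $v \in N$}.
\end{equation}
Suppose that $C \neq C_0$, fix $\Omega$ of cardinality $>\cont$, and let $\Sigma$ be the set of embeddings given by lemma \ref{move}. Since $N$ is spherically complete, the Hahn-Banach theorem provides an $E$-linear projection $\nu : H^0(X_\Omega,\calE(M)) \to N$ of norm $\leq 1$.

Take $\sigma_1 \neq \sigma_2$ in $\Sigma$, and let $\delta=\sigma_2(f)-\sigma_1(f)$, which is nonzero. If we see $\Omega$ as an extension of $C$ by means of $\sigma_1$, then $\sigma_2$ is still $C_0$-linear and $(A,\eta)$-small. The first inequality of (\ref{half}) then gives $v \in N$ such that $\|\delta-\sigma_1(v)\| \leq \|\delta\|/2$. We have $\|v\|=\|\sigma_1(v)\|=\|\delta\|$, and the second inequality, applied to $\sigma_1$, shows that $\|\delta-v\| \leq \|v\|/2$. Hence $\|\nu(\delta)-v\| \leq \|v\|/2$, and $\nu(\delta) \neq 0$. The map $\sigma \mapsto \nu(\sigma(f))$ from $\Sigma$ to $N$ is therefore injective. This is impossible, as $N$ has at most $\cont$ elements.
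\end{proof}

\section{Deformations of a destabilizing line}\label{tangent}

Theorem A is a consequence of the following statement about subbundles of rank $1$.

\begin{theo}\label{line}
Let $\calL$ be a subbundle of rank $1$ of $\calE(D,y)$, and let $\gamma>0$ be such that all the slopes of $\calE(D,y)/\calL$ are $\leq \deg \calL - \gamma$. If $\calL$ is not constant, then $\gamma \leq \codim(y)$.
\end{theo}

We start with two reductions. The generic fiber of $\calL$ defines a subbundle of $\calE(D)$, which is isomorphic to some $\OO(n)$. Multiplying $\phi$ by a power of $\pi$ twists all our bundles by the same line bundle, and so we may assume that $n=0$. This subbundle is then generated by a section $w \in (B \otimes D)^{\phi=1}$ that vanishes nowhere.

Let $D'$ be the smallest subspace of $D$ such that $w \in B \otimes D'$. It is stable under $\phi$, and $\calE(D',y)/\calL$ is a subbundle of $\calE(D,y)/\calL$. We may therefore assume that $D=D'$, that is, that the coordinates of $w$ are linearly independent over $\Eb$. Since $\calL$ is not constant, we have $w \notin D$.

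For each $j$, choose a basis of $K \otimes D$ that is adapted to $\Fil_j^\bullet$, and denote by $v_{j,1},\hdots,v_{j,d}$ the coordinates of a vector $v$ in this basis. The elements $w_{j,i}$ of $K \otimes B$ are nonzero, so that $m_{j,i} = \ord_{y_j}(w_{j,i})$ is finite by (\ref{inj}). Let $S$ be the set of those $j$ for which at least one $m_{j,i}$ is $\geq 1$. Let
\[ \calV = \calE(D) \oplus \bigoplus_{j \in S} \OO(1) \quad\text{and}\quad f = (w,(t_j)_{j \in S}) \in H^0(X,\calV). \]
We write local sections of $\calV$ as $(v,\tau)$, with $\tau=(\tau_j)_{j \in S}$.

\begin{defi}\label{deft}
If $m_{j,i} \geq 1$, let $\ell_{j,i} : \calV \to \bdr{y_j} / t_j^{m_{j,i}}$ be given by
\[ \ell_{j,i}(v,\tau) = v_{j,i} - m_{j,i} \cdot \frac{w_{j,i}}{t_j} \cdot \tau_j, \]
the target being a skyscraper sheaf at $x_j$. Let $\ell : \calV \to \calG$ be the direct sum of these maps, and let $\calT$ be the kernel of $\ell$.
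\end{defi}

The equations $\ell_{j,i}=0$ express, to the first order, that $w_{j,i}$ keeps its order of vanishing when $w$ and $y_j$ move. Let $C'$ be the field of definition of $f$. We have $C' \neq k$ since $w \notin D$. The legs $y_j$ with $j \in S$, the map $\ell$ and the bundle $\calT$ are all defined over $C'$.

\begin{lemm}\label{first}
As $\sigma \to 1$ among embeddings of $C'$, we have $\|\ell(\sigma(f)-f)\| = \mathrm{o}(\|\sigma(f)-f\|)$.
\end{lemm}

\begin{proof}
Fix $j$ and $i$ with $m=m_{j,i} \geq 1$, and write $g=w_{j,i}$, $t=t_j$, $\NN=\NN_{y_j}$ and $\delta=\sigma-1$. The localization of $R=K \otimes B_{C',I}$ at $\NN$ is a discrete valuation ring with uniformizer $t$, so that $sg=ut^m$ for some $s,u \in R$ with $s \notin \NN$. We then have $\sigma(s)\sigma(g)=\sigma(u)\sigma(t^m)$. Since $g$ and $t^m$ belong to $\NN^m$, this implies that $\sigma(s)\delta(g) \equiv \sigma(u)\delta(t^m)$ modulo $\NN^m \cdot (K \otimes B_{\Omega,I})$, that is
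\[ s\delta(g) - mut^{m-1}\delta(t) \equiv -\delta(s)\delta(g) + \delta(u)\delta(t^m) + u \cdot \left(\delta(t^m)-mt^{m-1}\delta(t)\right). \]
The norms of $\delta(g)$, $\delta(t)$ and $\delta(t^m)$ are $\mathrm{O}(\|\delta(f)\|)$, that of $\delta(t^m)-mt^{m-1}\delta(t)$ is $\mathrm{O}(\|\delta(t)\|^2)$, and $\delta(s)$, $\delta(u)$ and $\delta(t)$ tend to $0$. The right hand side is therefore $\mathrm{o}(\|\delta(f)\|)$. The left hand side is $s \cdot \ell_{j,i}(\delta(f))$, and $s$ is invertible in $R/\NN^m$.
\end{proof}

We now bound the slopes of $\calT$, working over $C$. Let $\calH = \calT \cap \calE(D)$. This is the subsheaf of $\calE(D)$ defined by the conditions $\ord_{y_j}(v_{j,i}) \geq m_{j,i}$ for all $i$ and all $1 \leq j \leq h$ (they are empty if $j \notin S$). It contains $\OO \cdot w$ as a subbundle.

\begin{lemm}\label{neg}
All the slopes of $\calH/\OO w$ are $\leq -\gamma$. In particular, $\calH^+=0$.
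\end{lemm}

\begin{proof}
A local section $v$ of $\calH$ defines a rational map $\calL \to \calE(D,y)$, which sends $w$ to $v$. We claim that this map has no pole. This is clear away from the $x_j$, where $w$ generates $\calL$. At $x_j$, we have $v=\Delta(w)$, where $\Delta$ is the diagonal matrix with entries $v_{j,i}/w_{j,i} \in \bdr{y_j}$. Since the basis is adapted to $\Fil_j^\bullet$, the matrix $\Delta$ preserves $\Lambda_j$. If $t_j^a w \in \Lambda_j$, then we therefore have $t_j^a v \in \Lambda_j$, which proves the claim.

We get a map $\calH/\OO w \to \calL^{-1} \otimes (\calE(D,y)/\calL)$. It is an isomorphism at the generic point, and hence is injective, and all the slopes of its target are $\leq -\gamma$.
\end{proof}

\begin{prop}\label{upper}
If $\calT^+ \neq 0$, then $\deg \calT^+ \leq |S| - \gamma$.
\end{prop}

\begin{proof}
The trivial bundle $\calU = \OO w \oplus \bigoplus_{j \in S} \OO t_j$ is a subsheaf of $\calT$. We first check that $\calT/\calU$ is torsion-free. Let $(v,\tau)$ be a local section of $\calT$ that lies generically in $\calU$. Since $w$ vanishes nowhere, we have $v \in \OO w$. If $j \in S$, choose $i$ with $m_{j,i} \geq 1$. The equation $\ell_{j,i}(v,\tau)=0$ then says that $m_{j,i} \cdot w_{j,i}\tau_j/t_j$ vanishes to order $\geq m_{j,i}$ at $y_j$. As $m_{j,i}$ is invertible in $\bdr{y_j}$, we get $\tau_j \in \OO t_j$, so that $(v,\tau) \in \calU$.

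We have an exact sequence
\[ 0 \to \calH/\OO w \to \calT/\calU \to \bigoplus_{j \in S} \OO(1)/\OO t_j, \]
whose last term has length $|S|$. A nonzero subsheaf of $\calT/\calU$ has rank $r \geq 1$, and by lemma \ref{neg}, its degree is at most $|S|-r\gamma \leq |S|-\gamma$. Finally, $\calT^+ \cap \calU$ has degree $\leq 0$ since $\calU$ is trivial. The image of $\calT^+$ in $\calT/\calU$ is therefore nonzero, and of degree $\geq \deg \calT^+$.
\end{proof}

\begin{prop}\label{lower}
There is a subset $J$ of $S$ such that $|J| \leq \deg \calT^+$ and $C'=C_J$.
\end{prop}

\begin{proof}
If $J \subset S$, let $\calV_J$ be the direct summand of $\calV$ on which $\tau_j=0$ for $j \in J$, and let $\calT_J=\calT \cap \calV_J$. We have $\calT_\emptyset=\calT$ and $\calT_S=\calH$. If $\calT_J^+ \neq 0$, then it is not contained in $\calH$ by lemma \ref{neg}, so that some $\tau_j$ with $j \in S \setminus J$ is nonzero on it. The bundle $\calT_{J \cup \{j\}}^+$ is then a proper subsheaf of $\calT_J^+$, and its degree is $\leq \deg \calT_J^+ - 1$. Starting from the empty set, we arrive in this way at a set $J$ with $|J| \leq \deg \calT^+$ and $\calT_J^+=0$.

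Let $f_J=(w,(t_j)_{j \in S \setminus J}) \in H^0(X_{C'},\calV_J)$. The field $C'$ is generated by $C_J$ and the field of definition of $f_J$. If $\sigma$ is $C_J$-linear, then it fixes $t_j$ for $j \in J$, so that $\sigma(f_J)-f_J=\sigma(f)-f$. By lemma \ref{first}, we can apply proposition \ref{rigid} to $f_J$ and to the restriction of $\ell$ to $\calV_J$, whose kernel is $\calT_J$. We get $C'=C_J$.
\end{proof}

\begin{proof}[Proof of theorem \ref{line}]
Let $J$ be as in proposition \ref{lower}. It is nonempty since $C' \neq k$, so that $\calT^+ \neq 0$, and $|J| \leq |S|-\gamma$ by proposition \ref{upper}. We have $C_S \subset C' = C_J$. All the legs are therefore defined over the subfield generated by those whose index is in $J$ or is not in $S$. Hence $\dim(y) \leq |J|+h-|S| \leq h-\gamma$.
\end{proof}

\begin{proof}[Proof of theorem A]
Let $\gamma=\mu_r-\mu_{r+1} > \codim(y)$, and let $\calF$ be the step of rank $r$. By (F4), the subbundle $\calL=\wedge^r \calF$ of $\calE(\wedge^r D,y)$ has degree $\mu_1+\cdots+\mu_r$, and all the slopes of the quotient are $\leq \deg \calL-\gamma$. By theorem \ref{line}, $\calL$ is constant, and hence so is $\calF$.

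Write $\calF=\calE(D',y)$. The slope of $D'$ is larger than that of $D$, and so this cannot happen if $D$ is semistable. This proves (1), for every semistable $D$. If the legs are independent, it shows that $\calE(D,y)$ is semistable as soon as $D$ is. The converse holds for any $y$, since a sub-$\phi$-module gives a subbundle of the same rank and degree. A semistable bundle of degree $0$ is trivial by (F4), and this proves (2).
\end{proof}

\begin{rema}\label{tensor}
By taking independent legs and using (F4), we recover the known fact that duals, tensor products and symmetric powers of semistable $\phi$-modules with $h$ filtrations are semistable.
\end{rema}

\section{Harder-Narasimhan polygons}\label{polygons}

We now prove theorem B. If $\calF$ has slopes $\mu_1 \geq \cdots \geq \mu_d$, then $P_{\calF}(i)=\mu_1+\cdots+\mu_i$, and $P_D$ is defined likewise.

\begin{theo}\label{poly}
If $c=\codim(y)$, then $P_D(i) \leq P_{\calE(D,y)}(i) \leq P_D(i) + c \cdot i(d-i)/2$.
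\end{theo}

\begin{proof}
The first inequality holds at the vertices of $P_D$, which correspond to subbundles of $\calE(D,y)$, and hence everywhere by concavity. If $D$ is semistable of slope $\mu$, then consecutive slopes of $\calE(D,y)$ differ by at most $c$, so that
\[ P_{\calE(D,y)}(i) - i\mu = \frac{1}{d} \sum_{a \leq i < b} (\mu_a-\mu_b) \leq \frac{c}{d} \sum_{a \leq i < b} (b-a) = c \cdot \frac{i(d-i)}{2}. \]
In general, let $D_1,\hdots,D_n$ be the Harder-Narasimhan quotients of $D$, and let $d_a=\dim D_a$. The bundle $\calE(D,y)$ is a successive extension of the $\calE(D_a,y)$, and so its polygon lies below that of their direct sum. There are therefore integers $0 \leq i_a \leq d_a$, whose sum is $i$, such that
\[ P_{\calE(D,y)}(i) \leq \sum_a P_{\calE(D_a,y)}(i_a) \leq \sum_a P_{D_a}(i_a) + \frac{c}{2} \sum_a i_a(d_a-i_a) \leq P_D(i) + \frac{c}{2} \cdot i(d-i). \]
This proves the second inequality.
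\end{proof}

The second assertion of theorem B results from the following construction.

\begin{prop}\label{sharp}
If $d \geq 2$ and $0 \leq c \leq h-1$, then there exist a semistable $D$ of dimension $d$, and $y$ of codimension $c$, such that $\mu_r-\mu_{r+1}=c$ for all $r$.
\end{prop}

\begin{proof}
Let $D_0=\Eb e_1 \oplus \Eb e_2$, with $\phi(e_1)=e_2$ and $\phi(e_2)=\pi^{-1}e_1$, so that $\calE(D_0)=\OO(1/2)$. If $s \in B^{\phi^2=\pi}$ is nonzero, then $w=se_1+\phi(s)e_2$ is a section of this bundle. It vanishes nowhere, since $\OO(1/2)$ is stable. Let $\alpha_1,\hdots,\alpha_{c+1}$ be distinct elements of $\OO_E^\times$. Each $\phi(s)-\alpha_j s$ is a nonzero element of $B^{\phi^2=\pi}$, and therefore has a zero $y_j$. The function $g=\phi(s)/s$ satisfies $\phi(g)=\pi/g$, so that its values on the orbit of $y_j$ are $\alpha_j$ and $\pi/\alpha_j$. These $c+1$ orbits are hence distinct. Let $\Fil_j^\bullet$ have jumps $0$ and $1$, with $\Fil_j^1$ spanned by $e_1+\alpha_j e_2$.

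We add $h-c-1$ legs with trivial filtrations, whose parameters $z_j$ form a Gauss point over $C$. The section $w$ gives rise to a subbundle of $\calE(D_0,y)$ of degree $c+1$, and $\deg D_0=c+2$. The slopes of $\calE(D_0,y)$ are thus $c+1$ and $1$. The $\phi$-module $D_0$ is simple, hence semistable, so that $\codim(y) \geq c$ by theorem A, while $\dim(y) \geq h-c$ by example \ref{gauss}. We can now take $D=\Sym^{d-1} D_0$, which is semistable by remark \ref{tensor}.
\end{proof}

\section{Slopes of $\mfont(D)$}\label{berger}

In this section, $E=F$ is the unramified extension of $\Qp$ of degree $h$, $\pi=p$ and $K=\breve{F}$. Our $\phi$ is the map $\phi_q$ of \cite{Ber13}, and we number the legs from $0$ to $h-1$. Let $D$ be an $F$-vector space of dimension $d$, with a linear bijection $\phi$ and $h$ filtrations. We also write $D$ for $\breve{F} \otimes_F D$. This does not affect weak admissibility, since the Harder-Narasimhan filtration of $\breve{F} \otimes_F D$ is stable under $\phi \otimes 1$, and hence is defined over $F$.

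Let us recall what we need from \cite{Ber13}. Let $\LT$ be the Lubin-Tate group with $[p](T)=pT+T^q$, and let $Q_n(T)=[p^n](T)/[p^{n-1}](T)$. Let $\calR^+(Y)$ be the ring of holomorphic functions on the open unit polydisk over $F$, with coordinates $Y_0,\hdots,Y_{h-1}$ and $\phi(Y_j)=[p](Y_j)$. Let $\lambda_j=\log_{\LT}(Y_j)/Y_j$, let $\lambda=\prod_j \lambda_j$ and let $f_j=\lambda/\lambda_j$. We have $\mfont(D)=\calR(Y) \otimes_{\calR^+(Y)} \mfont^+(D)$, where $\mfont^+(D)$ is a submodule of $\calR^+(Y)[1/\lambda] \otimes_F D$ such that
\begin{equation}\label{local}
\mfont^+(D)[1/f_j] = \calR^+(Y)[1/f_j] \otimes_{\calR^+(Y_j)} N_j^+
\end{equation}
(proposition 5.4 and lemma 5.6 of ibid.). Here $N_j^+$ is the usual free module in one variable, which is obtained by modifying $\calR^+(Y_j) \otimes_F D$ along $Q_n(Y_j)=0$ according to $\phi^n(\Fil_j^\bullet)$, for all $n \geq 1$. We have renumbered the filtrations so that $\Fil_j^\bullet$ goes with $Y_j$.

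If $a \in \MM_C$, let $\{a\} \in W(\OO_C)$ be the lift of $a$ that satisfies $\phi(\{a\})=[p](\{a\})$. The map $a \mapsto \log_{\LT}(\{a\})$ is a bijection from $\MM_C$ to $B^{\phi=p}$ (\S 4.4 of \cite{FF18}). Let $z$ be a point of $\calR(Y)$, as in the introduction, and let $t_j=\log_{\LT}(\{z_j\})$. The field of definition of $t_j$ is generated by $z_j$, and its zeroes form the orbit of the point $y_j$ defined by $\xi_j=\phi^{-1}(Q_1(\{z_j\}))$. These $h$ orbits are distinct, since their radii are. We set $\codim(z)=\codim(y)$. The Gauss point is the one for which the absolute value of $C$ induces a Gauss norm on $k[z_0,\hdots,z_{h-1}]$.

Let $\Rt=\varinjlim_\rho \varprojlim_{I \subset ]0;\rho]} B_{C,I}$ be the extended Robba ring. It is a B\'ezout ring (theorem 2.9.6 of \cite{Ked05}). The category of $\phi$-modules over $\Rt$ is equivalent to that of vector bundles on $X$ (\S 6.3 of \cite{KL15}). This equivalence preserves slopes, up to a sign convention, and the \'etale $\phi$-modules correspond to the trivial bundles. For the Gauss norms of small enough radius, $\{z_j\}/[z_j]$ is at distance $<1$ from $1$. As in proposition 3.2 of \cite{Ber13}, we therefore get a $\phi$-equivariant map $\calR(Y) \to \Rt$ by sending $Y_j$ to $\{z_j\}$. Let $\mfont(D)_z=\Rt \otimes_{\calR(Y)} \mfont(D)$.

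\begin{prop}\label{fiber}
The module $\mfont(D)_z$ is the $\phi$-module over $\Rt$ that corresponds to $\calE(D,y)$.
\end{prop}

\begin{proof}
The image of $\lambda_j$ in $\Rt$ only vanishes on the orbit of $y_j$. The images of the $f_j$ thus have no common zero, and they generate the unit ideal since $\Rt$ is a B\'ezout ring. By (\ref{local}), $\mfont(D)_z$ is then projective of rank $d$, hence free, and it is a submodule of $\Rt[1/\lambda] \otimes_F D$. Such a submodule is determined by its completed stalks. We have $Q_n(\{z_j\})=\phi^n(\xi_j)$, so that by (\ref{local}), the completed stalk at $\phi^n(y_j)$ is $\phi^n(\Lambda_j)$ for $n \gg 0$. At the other points, it is that of $\Rt \otimes_F D$. This is the description of the $\phi$-module attached to $\calE(D,y)$.
\end{proof}

\begin{proof}[Proof of theorem C]
Items (1) and (2) follow from proposition \ref{fiber} and theorems A and B, the latter with $i=1$ and $i=d-1$. For the last assertion of (2), note that a nontrivial bundle of rank $2$ and degree $0$ has slopes $n$ and $-n$ for some integer $n \geq 1$, and that these differ by at least $2$.

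We now prove (3). Fix $z_0$, let $\theta : B \to C^\sharp$ be the evaluation map at $y_0$, and let $\val(a)=\val_p(\theta([a]))$ if $a \in C$. We have $\val(z_0)=q/(q-1)$. Let $b \in C^\sharp$ be such that $b^{q-1}=p^p$. Since $h \geq 2$, we have $1/(q-1) < \val_p(b) < 1$, and so $\exp_{\LT}(b)$ converges and has valuation $p/(q-1)$. A compatible sequence of $[p]$-division points of $\exp_{\LT}(b)$ gives an element $a \in \MM_C$ with $\theta(\{a\})=\exp_{\LT}(b)$. As $\{a\} \equiv [a] \bmod{p}$, we have $\val(a)=p/(q-1)$. If $z_1=a^q$, then $|z_1|=|z_0|^p$ and $\theta(t_1)=pb$, so that $\alpha=\theta(t_1)^{q-1}$ belongs to $F^\times$. Complete $(z_0,z_1)$ to a point $z$ in any way.

Let $D_0=Fe_1 \oplus Fe_2$, with $\phi(e_1)=p^{1-q}e_1$ and $\phi(e_2)=e_2$. Let $\Fil_0^\bullet$ have jumps $0$ and $1$, with $\Fil_0^1=F(\alpha e_1+e_2)$, let $\Fil_1^\bullet$ have jumps $0$ and $q-1$, with $\Fil_1^{q-1}=Fe_2$, and let the other filtrations be trivial. We have $\deg D_0=2q-1$, and the two $\phi$-stable lines have degree $q-1$, so that $D_0$ is semistable. The section $t_1^{q-1}e_1+e_2$ of $\calE(D_0)$ belongs to $t_0\Lambda_0$ and to $t_1^{q-1}\Lambda_1$, and it gives rise to a subbundle of $\calE(D_0,y)$ of degree $q$. The slopes of $\calE(D_0,y)$ are therefore $q$ and $q-1$. By remark \ref{tensor}, $D=D_0 \otimes D_0^*$ is weakly admissible, and the slopes of $\mfont(D)_z$ are $1$, $0$, $0$ and $-1$.
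\end{proof}

\begin{rema}
By combining item (1) with theorem C of \cite{Ber13} and with \cite{CF00}, we find that $F$-linear crystalline representations of $G_F$ correspond exactly to those crystalline $(\phi,\Gamma_F)$-modules over $\calR(Y)$ that are \'etale at the Gauss point. By item (3), they cannot be characterized by being \'etale at every point.
\end{rema}

\section{Zeroes of periods}\label{zeroes}

We return to a general $E$, and deduce from theorem A a bound for the orders of vanishing of linear forms in periods.

\begin{theo}\label{cartan}
Let $M$ be a $\phi$-module of dimension $d$, and let $w \in (B[1/t_1 \cdots t_h] \otimes M)^{\phi=1}$ have coordinates that are linearly independent over $\Eb$. For each $j$, let $w_{j,1},\hdots,w_{j,d}$ be the coordinates of $w$ in some basis of $K \otimes M$. We have
\[ \sum_{j=1}^h \sum_{i=1}^d \ord_{y_j}(w_{j,i}) \leq -t_N(M) + \codim(y) \cdot \frac{d(d-1)}{2}. \]
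\end{theo}

\begin{proof}
The orders $m_{j,i}=\ord_{y_j}(w_{j,i})$ are finite by (\ref{inj}). Let $\Fil_j^\bullet$ be the filtration that is split by the $j$th basis, with the $i$th vector in degree $-m_{j,i}$. Then $w$ is a nonzero global section of $\calE(M,y)$, and this bundle has degree $-t_N(M)-\sum m_{j,i}$. Let $r \geq 1$ be the largest index such that $\mu_r \geq 0$. A step of the Harder-Narasimhan filtration of rank $i$, with $r \leq i < d$, contains $w$ and is therefore not constant. By theorem A, we have $\mu_i-\mu_{i+1} \leq \codim(y)$ for $i \geq r$. Hence $\mu_i \geq -(i-1)\codim(y)$ for all $i$, and the theorem follows by summing over $i$.
\end{proof}

Now take $E=\Qp$ and $C=\Cp^\flat$. Let $V$ be a crystalline representation of dimension $d$ of the absolute Galois group of a finite extension of $\Qp$ contained in $K$. Let $D$ be the filtered $\phi$-module over $\Eb$ obtained from $\dcris(V)$, and let $y_1$ be the leg given by Fontaine's map $\theta$. The bundle $\calE(D,y_1)$ is trivial, and $V$ is its space of sections (chapter 10 of \cite{FF18}). A period of $V$ is an element $\omega(w)$ of $K \otimes B[1/t]$, where $w \in V$ and $\omega$ is a linear form on $K \otimes D$. The following is theorem D.

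\begin{coro}
If $\omega(w) \neq 0$, and if the leg $y_2$ does not lie above $\infty$, then $\ord_{y_2}(\omega(w)) \leq d(d-1)/2$.
\end{coro}

\begin{proof}
Let $M$ be the smallest subspace of $D$ such that $w \in B[1/t] \otimes M$. It is a sub-$\phi$-module, and $t_H(M) \leq t_N(M)$ since $\calE(M,y_1)$ is a subbundle of a trivial bundle. We apply theorem \ref{cartan} to $y=(y_1,y_2)$, whose codimension is $\leq 1$. At $y_1$, we choose a basis that is adapted to the filtration. Since $w \in \Lambda_1$, the sum of the orders at $y_1$ is $\geq -t_H(M) \geq -t_N(M)$. At $y_2$, we choose a basis for which $\omega$ is the first coordinate. The other coordinates have order $\geq 0$ at $y_2$, and the corollary follows.
\end{proof}

\end{document}
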